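\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\om}{\Omega}
\newcommand{\der}{\partial}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Polygonal inclusions in a measurable layered medium]{Lipschitz stability for polygonal inclusions in arbitrary position in a measurable layered medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polygonal inclusion in a planar layered conductor, together with its conductivity, is determined with Lipschitz stability by finitely many measurements on an arbitrary boundary segment. The background may be any bounded measurable function of the depth whose contrast with the inclusion is bounded away from zero and changes sign finitely many times. Vertices and sides may lie on the interfaces, although the forward map is then in general not Lipschitz continuous. With full data the background may be unknown too. An explicit example shows that the constant must depend on the number of sign changes.
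\end{abstract}

\maketitle

\section{Introduction}

We study the stable recovery of a polygonal inclusion in a stratified conductor from boundary measurements. Beretta, Francini and Vessella \cite{BFV}, extending \cite{BF}, proved that the boundary of the inclusion depends in a Lipschitz way on the full Dirichlet to Neumann map. They assume that the conductivity of the inclusion is known, that the background consists of known homogeneous layers of controlled thickness, and that every vertex stays at a controlled distance from the interfaces. Here we remove these assumptions. The background is a measurable function of the depth, and the polygon may be in any position with respect to it.

For a homogeneous background, Lipschitz stability is known for polyhedra and local data \cite{ABFV}, for triangles and finitely many measurements \cite{AAS}, for polygons and two suitable measurements \cite{Han}, and for polygons of unknown conductivity \cite{D}. Like \cite{BFV}, these works rely on a derivative of the forward map with respect to the shape. When a vertex touches an interface this derivative need not exist: a displacement of size $\eta$ can change the data by $\eta^{2\mu}$ with $\mu$ small (Remark \ref{notlip}). The sides, whose contribution has order $\eta$, must then be detected behind much larger terms.

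Our approach rests on two facts. First, moving a straight side by $\eta$ has an effect of order $\eta$, uniformly in the layering and in the angle between the side and the layers. Second, the large terms coming from the vertices disappear for solutions which satisfy a bounded number of linear conditions. It is therefore enough to detect each side with a space of test potentials of sufficiently large dimension. For a side crossing the layers we do this by monotonicity. A side running along an interface may produce a perturbation with no sign, and we detect it with potentials prescribed on both of its faces.

Several of the tools come from earlier work. Monotonicity \cite{KSS} and localized potentials \cite{G} were used by Harrach \cite{Har} to obtain Lipschitz stability from finitely many data in linear spaces of conductivities. Their use modulo a finite dimensional space appears in \cite{HPS} for the Helmholtz equation. Doubling inequalities were derived from quasiconformal mappings in \cite{AE}. The two coefficients that describe a thin layer in Proposition \ref{grazing} are those of the theory of thin inhomogeneities \cite{BFVo}. Unlike that of \cite{BFV}, our proof uses compactness and does not give a computable constant.

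Section 2 contains the assumptions and the statements. In Section 3 we prove a rough, qualitative stability result. In Section 4 we estimate the effect of moving a side. In Section 5 we bound the increments of the Dirichlet to Neumann map from above and from below, and we deduce the Lipschitz estimates. Section 6 contains the example.

\section{Assumptions and main results}

Let $\om=(-L,L)^2$, with points $x=(x_1,x_2)$. We denote by $\mathcal A$ the class of nonempty compact sets $\PP\subset\om$, equal to the closure of their interior and bounded by disjoint simple closed polygonal curves, such that
\begin{gather}
\PP\text{ has at most $N_0$ sides, each of length at least }d_0,\\
\text{sides with no common vertex are at distance at least }d_0,\\
\text{all angles lie in }[\beta_0,2\pi-\beta_0],\qquad \operatorname{dist}(\PP,\der\om)\ge d_0.
\end{gather}
After decreasing $d_0$, this class contains the one in \cite{BFV}. It also allows several components, holes, and angles equal or close to $\pi$.

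A pair $(\gamma_b,k)$, formed by a measurable function $\gamma_b=\gamma_b(x_2)$ and a constant $k$, is \emph{admissible} if
\begin{gather}
\lambda\le\gamma_b,\,k\le\lambda^{-1},\qquad |\gamma_b-k|\ge c_0\quad\text{a.e.},\label{contrast}\\
(-L,L)\text{ splits into at most $m$ intervals on which $\gamma_b-k$ has constant sign.}\label{sign}
\end{gather}
A background with $m$ homogeneous layers, however thin, satisfies \eqref{sign}. If the inclusion is more conducting than the whole background, or less, then \eqref{sign} holds with $m=1$ for every layering. The positive numbers $L,N_0,d_0,\beta_0,c_0,m$ and $\lambda<1$ are the \emph{a priori data}. We set
\[\gamma[\gamma_b,k,\PP]=\gamma_b+(k-\gamma_b)\chi_\PP .\]

By a conductivity we mean a measurable function $\sigma$ with values in $[\lambda,\lambda^{-1}]$, and by a $\sigma$-solution a real $H^1$ solution of $\dive(\sigma\nabla u)=0$. We write $\Lambda_\sigma$ for the Dirichlet to Neumann map, $\|f\|$ for the norm of $H^{1/2}(\der\om)$, and $\|\cdot\|_*$ for the operator norm from $H^{1/2}(\der\om)$ to $H^{-1/2}(\der\om)$.

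Fix a nonempty open segment $\Gamma\subset\der\om$. Let $X_1\subset X_2\subset\cdots$ be finite dimensional subspaces of the closure of $C_c^\infty(\Gamma)$ in $H^{1/2}(\der\om)$, whose union is dense in that closure. The quantity
\[\|\Lambda\|_M=\sup\{|\langle\Lambda f,f\rangle| : f\in X_M,\ \|f\|\le1\}\le\|\Lambda\|_*\]
involves finitely many measurements on $\Gamma$. Finally, $d_H$ is the Hausdorff distance.

\begin{teo}\label{main}
There are $C$ and $M$, depending only on the a priori data, on $\Gamma$ and on the spaces $X_1,X_2,\dots$, with the following property. If $\PP^i\in\mathcal A$, the pairs $(\gamma_b,k^i)$ are admissible, and $\gamma^i=\gamma[\gamma_b,k^i,\PP^i]$ for $i=0,1$, then
\begin{equation}\label{lip}
d_H(\der\PP^0,\der\PP^1)+|k^0-k^1|+\|\gamma^0-\gamma^1\|_{L^1(\om)}\le C\|\Lambda_{\gamma^0}-\Lambda_{\gamma^1}\|_M .
\end{equation}
\end{teo}

With full data the background need not be known.

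\begin{teo}\label{full}
Let $\PP^i\in\mathcal A$, let $(\gamma_b^i,k^i)$ be admissible and let $\gamma^i=\gamma[\gamma^i_b,k^i,\PP^i]$, $i=0,1$. Then
\[d_H(\der\PP^0,\der\PP^1)+|k^0-k^1|+\|\gamma_b^0-\gamma_b^1\|_{L^\infty}\le C\|\Lambda_{\gamma^0}-\Lambda_{\gamma^1}\|_*,\]
where $C$ depends only on the a priori data.
\end{teo}

Apart from the bounds \eqref{contrast}, the layering enters the constants only through $m$. This last dependence cannot be removed, even if the Lipschitz modulus is replaced by an arbitrary one.

\begin{teo}\label{example}
For suitable $L,N_0,d_0,\beta_0,\lambda,c_0$ there are $\PP^0\ne\PP^1$ in $\mathcal A$ and backgrounds $\gamma_{b,j}$, each with finitely many homogeneous layers and satisfying \eqref{contrast} with $k=1$, such that
\[\|\Lambda_{\gamma[\gamma_{b,j},1,\PP^0]}-\Lambda_{\gamma[\gamma_{b,j},1,\PP^1]}\|_*\to0\qquad\text{as }j\to\infty.\]
\end{teo}

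One of these two polygons has a hole. We do not know whether the dependence on $m$ is necessary for simply connected polygons.

\section{A rough stability result}

We first recall some standard facts. Let $\om'=(-L+d_0/2,L-d_0/2)^2$. If $u$ and $v$ are the $\sigma$- and $\sigma'$-solutions in $\om$ with trace $f$, then (see \cite{KSS})
\begin{equation}\label{mono}
\int_\om\frac{\sigma}{\sigma'}(\sigma'-\sigma)|\nabla u|^2\le\langle(\Lambda_{\sigma'}-\Lambda_\sigma)f,f\rangle=\int_\om(\sigma'-\sigma)\nabla u\cdot\nabla v\le\int_\om(\sigma'-\sigma)|\nabla u|^2 .
\end{equation}
The energy estimate and Meyers' theorem \cite{Me} give, for some $\alpha>0$ and all measurable $D\subset\om'$,
\begin{equation}\label{meyers}
\|\nabla(u-v)\|_{L^2(\om)}\le C\|(\sigma'-\sigma)\nabla u\|_{L^2(\om)},\qquad\|\nabla u\|_{L^2(D)}\le C|D|^\alpha\|f\| .
\end{equation}

Every sequence of conductivities has a subsequence $\sigma_j$ which $H$-converges to a symmetric uniformly elliptic matrix $A$ \cite{MT}. In that case, if $\sigma_j$-solutions $u_j$ in an open subset converge weakly in $H^1$ to $u$, then $\sigma_j\nabla u_j\rightharpoonup A\nabla u$ there.

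If $u$ solves $\dive(A\nabla u)=0$ in a disc and $u^*$ is its stream function, then
\begin{equation}\label{stoilow}
u+iu^*=h\circ\chi,
\end{equation}
where $h$ is holomorphic and $\chi$ is a quasiconformal homeomorphism of the plane, with dilatation bounded in terms of the ellipticity \cite[Chapters 5 and 16]{AIM}. In particular, a solution in a connected open set which vanishes on an open subset vanishes identically.

We need a uniform version of the Runge approximation property.

\begin{lm}\label{runge}
Let $K\subset\mathcal N\subset\om$, with $K$ compact, $\mathcal N$ open and $\om\setminus K$ connected, and let $\delta>0$. There is $M$ such that, for every conductivity $\sigma$ and every $\sigma$-solution $h$ in $\mathcal N$ with $\|h\|_{H^1(\mathcal N)}\le1$, there is $f\in X_M$ with $\|f\|\le M$ whose $\sigma$-solution $u_f$ satisfies $\|\nabla(u_f-h)\|_{L^2(K)}\le\delta$.
\end{lm}

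\begin{proof}
Suppose that for each $M$ the statement fails for some $\sigma_M,h_M$. By convex separation there is a vector field $g_M$, supported in $K$ and of unit $L^2$ norm, such that
\[\int g_M\cdot\nabla h_M\ge\delta,\qquad\Big|\int g_M\cdot\nabla u_f\Big|\le\frac{\|f\|}{M}\quad\text{for }f\in X_M .\]
Let $z_M\in H^1_0(\om)$ solve $\dive(\sigma_M\nabla z_M)=\dive g_M$. Along a subsequence, $\sigma_M$ $H$-converges to some $A$ and $z_M\rightharpoonup z$, with $\dive(A\nabla z)=0$ in $\om\setminus K$. Fix $f\in\bigcup X_M$ and an extension $\tilde f\in H^1(\om)$ vanishing near $K$. Then
\[\int g_M\cdot\nabla u_f=\int\sigma_M\nabla z_M\cdot\nabla(u_f-\tilde f)=-\int\sigma_M\nabla z_M\cdot\nabla\tilde f,\]
so $\int A\nabla z\cdot\nabla\tilde f=0$. Thus $z$ has zero Cauchy data on $\Gamma$, and its extension by zero across $\Gamma$ is a solution. Hence $z=0$ in $\om\setminus K$. By the Rellich theorem and the Caccioppoli inequality, $z_M\to0$ in $H^1_{loc}(\om\setminus K)$. Taking $\xi\in C_c^\infty(\mathcal N)$ equal to $1$ near $K$, we reach the contradiction
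\[\delta\le\int\sigma_M\nabla z_M\cdot\nabla(\xi h_M)=\int\sigma_M(h_M\nabla z_M-z_M\nabla h_M)\cdot\nabla\xi\to0.\qedhere\]
\end{proof}

We call a sequence of boundary values $(f_j)$ \emph{tame} if it is bounded and contained in a single space $X_M$.

\begin{prop}\label{rough}
Let $\gamma^i_j=\gamma[\gamma_{b,j},k^i_j,\PP^i_j]$ be as in Theorem \ref{main}, and suppose that $\|\Lambda_{\gamma^0_j}-\Lambda_{\gamma^1_j}\|_j\to0$. Along a subsequence $k^1_j-k^0_j\to0$, the vertices of $\PP^0_j$ and $\PP^1_j$ converge, and the two limit polygons are the same set.
\end{prop}

\begin{proof}
We may assume that $k^i_j\to k^i$ and that the vertices of $\PP^i_j$ converge to those of some $\PP^i\in\mathcal A$. We may also assume that the endpoints of the intervals in \eqref{sign} converge, and that the signs on these intervals do not depend on $j$. The horizontal lines at the limit endpoints and the lines containing the sides of $\PP^0,\PP^1$ divide $\om$ into finitely many open cells. Call a cell null if $\gamma^1_j-\gamma^0_j\to0$ locally uniformly in it. On compact subsets of any other cell, $\gamma^1_j-\gamma^0_j$ eventually has a fixed sign and modulus at least $c>0$. It suffices to prove that all cells are null.

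Otherwise there is a thin open rectangle $T\subset\om$, not contained in $\overline{\om'}$, which meets exactly one cell $D$ that is not null. Indeed, follow a generic segment from $\om\setminus\overline{\om'}$ until it first enters such a cell. Take a disc $B\Subset T\cap D$. We apply Lemma \ref{runge} to $\gamma^0_j$ and $K=(\overline{\om'}\setminus T)\cup\overline B$, with $h$ a multiple of $x_1$ near $\overline B$ and zero near the rest of $K$. For every $\delta>0$ this gives a tame sequence whose solutions satisfy $\|\nabla u_j\|_{L^2(B)}\ge1$ and $\|\nabla u_j\|_{L^2(\om'\setminus T)}\le\delta$. By \eqref{mono} and \eqref{meyers},
\[\liminf_j|\langle(\Lambda_{\gamma^1_j}-\Lambda_{\gamma^0_j})f_j,f_j\rangle|\ge c\lambda^2-C\delta^2.\]
For small $\delta$ this contradicts the hypothesis.
\end{proof}

\begin{rem}\label{notlip}
The forward map is not Lipschitz continuous, even with two layers. Let $k$ be large, $\gamma_b=1$ for $x_2>0$ and $\gamma_b=2k$ for $x_2<0$. Let $\PP$ be a triangle in $\{x_2\ge0\}$ which meets the interface only at the origin. On a small circle about the origin, the first positive eigenvalue $\mu^2$ of the angular problem $-(\gamma\phi')'=\mu^2\gamma\phi$ is $O(1/k)$. To see this, use test functions which are constant on the two highly conducting arcs. By Lemma \ref{runge}, the expansion at the origin of some solution in $\om$ contains a term $|x|^\mu\phi$. Shrinking $\PP$ by the factor $1-\eta$ about an interior point removes $\PP\cap B_{c\eta}$. By \eqref{mono}, this changes the data by at least $c\eta^{2\mu}$.
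\end{rem}

\section{The movement of a side}

In this section $C$ depends only on $\lambda$. If $\sigma_*=\sigma_*(x_2)$ and $U$ is a $\sigma_*$-solution in a disc $B_r$, then (cf.\ \cite{CKV})
\begin{equation}\label{laminate}
\|\nabla U\|_{L^\infty(B_{r/2})}+r\|\nabla\der_1U\|_{L^\infty(B_{r/2})}\le Cr^{-1}\|\nabla U\|_{L^2(B_r)} .
\end{equation}
Indeed, all the $\der_1^lU$ are solutions, and the Caccioppoli inequality bounds them in $H^1_{loc}$. Moreover $p=\sigma_*\der_2U$ satisfies $\der_2p=-\sigma_*\der_1^2U$. Hence $\der_1^lU$ and $\der_1^lp$ are in $L^2_{loc}$ together with their derivatives $\der_1,\der_2,\der_1\der_2$, and so they are locally bounded.

\begin{lm}\label{strip}
Let $S$ be a horizontal strip of width $w$, and let $\sigma$ be a conductivity which depends only on $x_2$ in $B_{2\rho}\setminus S$. Every $\sigma$-solution in $B_{2\rho}$ satisfies
\[\int_{S\cap B_\rho}|\nabla u|^2\le C\frac w\rho\int_{B_{2\rho}}|\nabla u|^2 .\]
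\end{lm}

\begin{proof}
Assume $\rho=1$ and $\|\nabla u\|_{L^2(B_2)}=1$, and set $\phi(r)=\|\nabla u\|_{L^2(S\cap B_r)}$. Let $\sigma_*=\lambda^{-1}$ in $S$ and $\sigma_*=\sigma$ elsewhere. For $1\le r<r'\le2$, write $u=U+z$ in $B_{r'}$, where $U$ is a $\sigma_*$-solution and $z\in H^1_0(B_{r'})$. Then
\[\lambda^{-1}\int_S|\nabla z|^2\le\int\sigma_*|\nabla z|^2=\int_S(\sigma_*-\sigma)\nabla u\cdot\nabla z,\]
so $\|\nabla z\|_{L^2(S)}\le(1-\lambda^2)\phi(r')$. Applying \eqref{laminate} to $U$ we get
\[\phi(r)\le(1-\lambda^2)\phi(r')+C\sqrt w\,(r'-r)^{-1}.\]
Iteration along the radii $2-q^l$, with $1-\lambda^2<q<1$, gives $\phi(1)\le C\sqrt w$.
\end{proof}

The point of the next estimate is that it does not degenerate when the side becomes parallel to the layers.

\begin{prop}\label{side}
Let $\nu$ be a unit vector and let $\psi$ be a Lipschitz function with $|\psi|+\rho|\nabla\psi|\le\eta$ in $B_{8\rho}=B_{8\rho}(x_0)$. Set
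\[D_0=\{(x-x_0)\cdot\nu<0\},\qquad D_1=\{(x-x_0)\cdot\nu+\psi(x)<0\},\]
and let $u_i$ be a solution in $B_{8\rho}$ for $\sigma_i=\gamma_b+(k-\gamma_b)\chi_{D_i}$. If $\varphi$ is Lipschitz, is supported in $B_\rho$, and satisfies $|\varphi|+\rho|\nabla\varphi|\le1$, then
\[\Big|\int\varphi(\sigma_1-\sigma_0)\nabla u_0\cdot\nabla u_1\Big|\le C\frac\eta\rho\|\nabla u_0\|_{L^2(B_{8\rho})}\|\nabla u_1\|_{L^2(B_{8\rho})}.\]
\end{prop}

\begin{proof}
Assume that $x_0=0$, $\rho=1$ and that both norms equal $1$. Let $\theta=|\nu_1|$ and $S=\{|x_2|<16(\theta+\eta)\}$. In $B_8\setminus S$, both $\sigma_0$ and $\sigma_1$ coincide with a conductivity $\sigma_*(x_2)$. By Lemma \ref{strip},
\begin{equation}\label{onS}
\|\nabla u_i\|^2_{L^2(S\cap B_4)}\le C(\theta+\eta).
\end{equation}
This proves the claim if $\theta\le2\eta$. From now on let $\tau=\eta/\theta<1/2$.

Extend $\psi$ to the plane with $|\psi|,|\nabla\psi|\le\eta$. Let $\Psi(x)=x+\nu_1^{-1}\psi(x)e_1$ and $\Phi=\Psi^{-1}$. These maps preserve every horizontal line and differ from the identity by $O(\tau)$ in $W^{1,\infty}$. Write $\hat a=a\circ\Psi$ and $\tilde a=a\circ\Phi$, so that $\hat\sigma_0=\sigma_1$ and $\hat\sigma_*=\sigma_*$ in $B_4$. For a bounded function $\sigma$ and $a,b\in H^1(B_2)$ define
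\begin{equation}\label{Q}
Q_\sigma(a,b)=\int\varphi(\hat\sigma-\sigma)\nabla a\cdot\nabla b+\int\sigma\nabla a\cdot\nabla\big(\varphi(b-\tilde b)\big)-\int\hat\sigma\nabla\big(\varphi(a-\hat a)\big)\cdot\nabla b .
\end{equation}
By the equations for $u_0$ and $u_1$, the integral to be estimated is $Q_{\sigma_0}(u_0,u_1)$. Expanding \eqref{Q} and changing variables in $\int\varphi\hat\sigma\nabla\hat a\cdot\nabla b$, we find
\[Q_\sigma(a,b)=\int\sigma(\tilde\varphi A-\varphi I)\nabla a\cdot\nabla\tilde b+\int\sigma(b-\tilde b)\nabla a\cdot\nabla\varphi-\int\hat\sigma(a-\hat a)\nabla\varphi\cdot\nabla b,\]
where $A=\det D\Phi\,(D\Phi)^{-1}(D\Phi)^{-T}=I+O(\tau)$. We estimate $b-\tilde b$ and $a-\hat a$ by integrating $\der_1b$ and $\der_1a$ along horizontal lines. It follows that, if $\sigma$ vanishes outside a horizontal strip $S'$ of any width,
\begin{equation}\label{Qbound}
|Q_\sigma(a,b)|\le C\tau\|\sigma\|_{L^\infty}\|\nabla a\|_{L^2(S'\cap B_2)}\|\nabla b\|_{L^2(S'\cap B_2)} .
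\end{equation}
By \eqref{onS}, $|Q_{\sigma_0-\sigma_*}(u_0,u_1)|\le C\tau\theta$. Since $Q_\sigma$ is linear in $\sigma$, it remains to consider $Q=Q_{\sigma_*}$.

Write $u_i=U_i+z_i$, where $U_i$ is a $\sigma_*$-solution in $B_4$ and $z_i\in H^1_0(B_4)$. By \eqref{onS}, $\|\nabla z_i\|^2_{L^2}\le C\theta$. We have
\[Q(u_0,u_1)=Q(U_0,u_1)+Q(u_0,U_1)-Q(U_0,U_1)+Q(z_0,z_1).\]
Here $Q(U_0,U_1)=0$ by \eqref{Q}, and $|Q(z_0,z_1)|\le C\tau\theta$ by \eqref{Qbound}. From \eqref{Q} and the equations for $U_0$ and $u_1$,
\[Q(U_0,u_1)=\int_S(\sigma_1-\sigma_*)\nabla\big(\varphi(U_0-\hat U_0)\big)\cdot\nabla u_1 .\]
Since $\Psi$ moves points horizontally, \eqref{laminate} gives $|\nabla(\varphi(U_0-\hat U_0))|\le C\tau$. As $|S\cap B_1|\le C\theta$, we deduce from \eqref{onS} that $|Q(U_0,u_1)|\le C\tau\theta$. The same argument applies to
\[Q(u_0,U_1)=\int_S(\sigma_*-\sigma_0)\nabla u_0\cdot\nabla\big(\varphi(U_1-\tilde U_1)\big).\]
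Since $\tau\theta=\eta$, the proof is complete.
\end{proof}

\section{Increments of the Dirichlet to Neumann map}

Suppose that Theorem \ref{main} is false. For each $j$ there are then $\gamma^i_j=\gamma[\gamma_{b,j},k^i_j,\PP^i_j]$ which violate \eqref{lip} with $C=M=j$. Proposition \ref{rough} applies, and we denote by $\PP$ the common limit polygon. We shall pass to further subsequences freely, and $j$ is always taken large. Constants may now depend on the sequence, but not on $j$.

Let $Z$ be the finite set of limits of the vertices of $\PP^0_j$ and $\PP^1_j$. We call \emph{edges} the components of $\der\PP\setminus Z$. For each edge $F$, one side of $\PP^i_j$ converges to a segment containing $F$. This side lies on the graph of an affine function $\ell^i_j\to0$ over the line of $F$, heights being measured along the outer normal to $\PP$. Set
\[\eta_j(F)=\sup_F|\ell^1_j-\ell^0_j|,\qquad\kappa_j=|k^1_j-k^0_j|,\qquad E_j=\kappa_j+\max_F\eta_j(F).\]
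Then $E_j\to0$.

Near $z\in Z$, each $\der\PP^i_j$ is the graph of a piecewise affine function over the line orthogonal to the bisector of $\PP$ at $z$. This graph has a single node $z^i_j\to z$; if it has none, we choose any such sequence of points on it. The difference of the two functions is $O(E_j)$ outside the interval between the nodes. It is affine in that interval, so it is $O(E_j)$ there too. Consequently the left hand side of \eqref{lip} is $O(E_j)$. Hence $E_j>0$ and
\begin{equation}\label{small}
\langle(\Lambda_{\gamma^1_j}-\Lambda_{\gamma^0_j})f_j,f_j\rangle=o(E_j)\qquad\text{for every tame sequence }(f_j).
\end{equation}
We may assume that all the ratios $\eta_j(F)/E_j$ converge. We say that $F$ is \emph{still} if the limit is zero, and \emph{moving} otherwise. Our aim is to show that every edge is still and that $\kappa_j=o(E_j)$.

We shall use an intermediate inclusion. Given open segments $I_1\Subset I_0\Subset F$ in one edge, take $\zeta\in C_c^\infty(I_0)$ with $0\le\zeta\le1$ and $\zeta=1$ on $I_1$. Let $\PP^2_j$ be obtained from $\PP^0_j$ by replacing $\ell^0_j$ with $\ell^0_j+\zeta(\ell^1_j-\ell^0_j)$. We allow $I_1=\emptyset$ and $\zeta=0$, in which case $\PP^2_j=\PP^0_j$. Set
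\[\sigma^i_j=\gamma[\gamma_{b,j},k^0_j,\PP^i_j]\quad(i=0,1,2),\qquad Y=\Big(Z\cup\bigcup_{F\text{ moving}}F\Big)\setminus I_1 .\]
Thus $\sigma^0_j=\gamma^0_j$ and $Y$ is compact. For a tame sequence, $u_j$ and $v_j$ denote the solutions with trace $f_j$ for $\sigma^2_j$ and $\sigma^1_j$ respectively. By \eqref{meyers},
\begin{equation}\label{uv}
\|\nabla(u_j-v_j)\|_{L^2(\om)}\to0 .
\end{equation}

\subsection{Solutions which are small near the vertices}

\begin{lm}\label{decay}
There are $n_0$ and $C$, depending only on $\lambda$, with the following property. For every disc $B_{\rho_0}(z)$ there are $n_0$ linear functionals on $H^1(B_{\rho_0}(z))$ such that, for every conductivity $\sigma$ and every $\sigma$-solution $u$ in $B_R(z)$ annihilated by them,
\[\|\nabla u\|_{L^2(B_\rho(z))}\le C(\rho/R)^2\|\nabla u\|_{L^2(B_R(z))}\qquad\text{for }\rho_0\le\rho\le R .\]
\end{lm}

\begin{proof}
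Let $z=0$ and $\EE(\rho)=\int_{B_\rho}\sigma|\nabla u|^2$, and use \eqref{stoilow} with $\chi(0)=0$. The Jacobian of $u+iu^*$ is $\sigma|\nabla u|^2$, so $\EE(\rho)=\int_{\chi(B_\rho)}|h'|^2$. Let $t(\rho)=\min_{|x|=\rho}|\chi(x)|$. Since $\chi$ is quasisymmetric \cite[Chapter 3]{AIM}, there is $H=H(\lambda)\ge2$ such that, for all $\rho$,
\[\chi(B_{\rho/H})\subset B_{t(\rho)/2},\qquad B_{t(\rho)}\subset\chi(B_\rho),\qquad\chi(B_{2\rho})\subset B_{Ht(\rho)} .\]
The function $J(t)=\int_{B_t}|h'|^2$ is a power series in $t$ with nonnegative coefficients. Hence $J(t/2)/J(t)$ is nonincreasing in $t$, unless $h$ is constant.

Suppose that
\begin{equation}\label{slow}
\EE(s/H)>H^{-4}\EE(s)\qquad\text{for some }s\in[H\rho_0,R].
\end{equation}
Then $J(t/2)>H^{-4}J(t)$ for $t=t(s)$, and therefore for all $0<t\le t(s)$. For $t=\min\{t(s),Ht(\rho_0/2)\}$ we have $\chi(B_{\rho_0})\subset B_t$ and $\chi(B_{\rho_0/2})\supset B_{t/H}$. Thus $\EE(\rho_0/2)\ge c_1\EE(\rho_0)>0$ with $c_1=c_1(\lambda)$.

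Now cover $B_{3\rho_0/4}$ by squares of a grid of side $\epsilon\rho_0$ contained in $B_{\rho_0}$, and take as functionals the means over these squares. If they vanish on $u$, the Caccioppoli and Poincar\'e inequalities give $\EE(\rho_0/2)\le C\epsilon^2\EE(\rho_0)$. Choose $\epsilon$ with $C\epsilon^2<c_1$. Then \eqref{slow} is impossible, and the estimate follows by iteration.
\end{proof}

We say that $u_j$ is \emph{quiet} if it is annihilated by the functionals of all the discs $B_{E_j}(z^i_j)$, for $z\in Z$ and $i=0,1$. These are $n=2n_0\#Z$ linear conditions, and $n$ does not depend on $j$.

\subsection{Bound from above}

\begin{prop}\label{above}
Let $\varphi$ be a Lipschitz function. Let $O_r$ be the set of points at distance less than $r$ both from $Y$ and from $\supp\varphi$. There are $C,r_0>0$ such that, for $r<r_0$ and for every tame sequence with $u_j$ quiet,
\[\limsup_j\frac1{E_j}\Big|\int\varphi(\sigma^1_j-\sigma^2_j)\nabla u_j\cdot\nabla v_j\Big|\le\frac Cr\limsup_j\int_{O_r}|\nabla u_j|^2 .\]
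\end{prop}

\begin{proof}
By a partition of unity, write $\varphi=\sum\varphi_l$ near $\der\PP$, with $|\varphi_l|+r|\nabla\varphi_l|\le C$. Each $\varphi_l$ is supported either in $B_{r/8}(z)$ for some $z\in Z$, or in $B_{cr}(x)$ for some $x\in\der\PP$ at distance at least $r/16$ from $Z$. We take $c$ so small that each $B_{20cr}(x)$ meets only one edge $F$, and we arrange that these discs have bounded overlap.

By Proposition \ref{side}, a function $\varphi_l\neq0$ of the second kind contributes at most
\[C\frac{\eta_j(F)}r\|\nabla u_j\|_{L^2(B_{20cr}(x))}\|\nabla v_j\|_{L^2(B_{20cr}(x))}.\]
If $\overline{B_{cr}(x)}$ meets $Y$, then $B_{20cr}(x)\subset O_r$. If it does not, then either $F$ is still and the contribution is $o(E_j)$, or $\overline{B_{cr}(x)}\cap F\subset I_1$ and the contribution is zero.

Let now $\varphi_l\ne0$ be supported in $B_{r/8}(z)$. Then $B_{r/2}(z)\subset O_r$, and $\PP^2_j=\PP^0_j$ in this disc. Put $d(x)=\min_i|x-z^i_j|$. By a Whitney partition we split $\varphi_l$ into a bounded function supported in $\{d\le2C_1E_j\}$ and functions supported in discs $B_\rho(x)$, with $\rho=c\,d(x)$ and $C_1E_j\le d(x)\le r/7$. The latter are bounded, have gradients $O(1/\rho)$, and there are boundedly many of them for each dyadic size of $d(x)$.

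Take $c$ small and then $C_1$ large. If $B_\rho(x)$ meets $\PP^0_j\triangle\PP^1_j$, then in $B_{30\rho}(x)$ each boundary is a single segment, and the two segments are $O(E_j)$ apart. Hence Proposition \ref{side} applies, with radius $3\rho$ and $\eta=CE_j$. We estimate $\nabla u_j$ by Lemma \ref{decay} with $R=r/3$, both in these discs and in $\{d\le2C_1E_j\}$. The contribution of $\varphi_l$ is then at most
\[C\Big(\frac{E_j^2}{r^2}+\sum_{s\le r\text{ dyadic}}\frac{E_j}s\,\frac{s^2}{r^2}\Big)\|\nabla u_j\|_{L^2(O_r)}\|\nabla v_j\|_{L^2(O_r)},\]
and the bracket is $O(E_j/r)$. We conclude by summing over $l$ and using \eqref{uv}.
\end{proof}

\begin{lm}\label{local}
Let $T\subset\om$ be open and connected, with $T\not\subset\overline{\om'}$ and $\overline T\cap Y=\emptyset$. Let $B\Subset T\cap\operatorname{int}\PP$ be a disc and let $\delta>0$. There is a tame sequence such that
\[\|\nabla u_j\|_{L^2(B)}\ge1,\qquad\|\nabla u_j\|_{L^2(\om'\setminus T)}\le\delta,\qquad|\langle(\Lambda_{\sigma^1_j}-\Lambda_{\sigma^2_j})f_j,f_j\rangle|\le\delta E_j .\]
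\end{lm}

\begin{proof}
Fix a small $r$ such that the $r$-neighbourhood of $Y$ lies in $\om'\setminus T$. Let $V$ be an $(n+1)$-dimensional space of harmonic polynomials vanishing at the centre of $B$, and let $K=(\overline{\om'}\setminus T)\cup\overline B$. For $p\in V$, the function equal to $p$ near $\overline B$ and to zero near the rest of $K$ is a $\sigma^2_j$-solution. Apply Lemma \ref{runge} to a basis of $V$ and extend by linearity. We obtain uniformly bounded linear maps $V\to X_M$ which approximate these functions on $K$ as accurately as we wish. Since $\dim V>n$, for each $j$ some $p\in V$ with $\|\nabla p\|_{L^2(B)}=2$ produces a quiet solution. For sufficient accuracy the first two inequalities hold, and the third follows from \eqref{mono} and Proposition \ref{above} with $\varphi=1$.
\end{proof}

\subsection{Bounds from below}

Let $\theta_j(F)=|\nu_1|$, where $\nu$ is the unit normal to the side of $\PP^0_j$ associated with $F$. Along a subsequence, every moving edge is either \emph{transversal}, meaning that $\eta_j(F)=o(\theta_j(F))$, or \emph{grazing}, meaning that $\theta_j(F)=O(\eta_j(F))$. Grazing edges are horizontal.

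\begin{prop}\label{transv}
Suppose that a path in $\om$ joins $\om\setminus\overline{\om'}$ to a point of an edge $F$, and that one of the following holds:
\begin{itemize}
\item[(a)] before its endpoint, the path does not meet $\PP$;
\item[(b)] before its endpoint, it meets $\der\PP$ only on still edges, and $\kappa_j=o(E_j)$.
\end{itemize}
Then $F$ is not a transversal moving edge.
\end{prop}

\begin{proof}
Suppose that it is. We may assume that $(\ell^1_j-\ell^0_j)/E_j$ converges to a nonzero affine function. There are at most $2m$ horizontal lines across which $\gamma_{b,j}-k^0_j$ or $\gamma_{b,j}-k^1_j$ changes sign. Each meets the region between the two sides over a segment of $F$ of length $O(\eta_j(F)/\theta_j(F))=o(1)$. Along a subsequence, some fixed segment $I_0\Subset F$ avoids all these segments. After shrinking $I_0$ and possibly exchanging the indices $0$ and $1$, we also have $\ell^1_j-\ell^0_j\ge2cE_j$ on $I_0$. Construct $\PP^2_j$ with a nonempty $I_1\Subset I_0$. Then $\sigma^2_j-\sigma^0_j$ has one sign, and \eqref{mono} gives
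\begin{equation}\label{bump}
|\langle(\Lambda_{\sigma^2_j}-\Lambda_{\gamma^0_j})f_j,f_j\rangle|\ge c_0\lambda^2\int_{\PP^2_j\setminus\PP^0_j}|\nabla u_j|^2 .
\end{equation}

Choose $x_0\in I_1$ and $a>0$ such that $\overline{B_{3a}(x_0)}\subset\om'$ misses the path and meets $\der\PP$ only in $I_1$. Stop the path just before $F$ and continue it alongside $F$ up to $x_0$. If it arrives from inside $\PP$, let it cross $I_1$ before it reaches $\overline{B_{2a}(x_0)}$. For small $s>0$, let $T$ be the union of $B_s(x_0)$ and a thin neighbourhood of the new path. Then $\overline T\cap Y=\emptyset$ and $T\cap\PP\cap B_{2a}(x_0)\subset B_s(x_0)$. In case (a) we even have $T\cap\PP\subset B_s(x_0)$.

Apply Lemma \ref{local} with $\delta=1$ and $B\subset B_s(x_0)$, and set
\[\EE_j=\int_{\PP\cap B_s(x_0)}|\nabla u_j|^2\ge1 .\]
In the rest of the proof the constants do not depend on $s$. In both cases (a) and (b), it follows from \eqref{mono}, \eqref{meyers} and \eqref{uv} that
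\begin{equation}\label{rest}
|\langle(\Lambda_{\gamma^1_j}-\Lambda_{\sigma^2_j})f_j,f_j\rangle|\le C\kappa_j\int_{\PP^1_j}|\nabla v_j|^2+E_j\le CE_j\EE_j .
\end{equation}

Take orthonormal coordinates $(y,t)$ centred at the point of $\der\PP^1_j$ nearest to $x_0$, where $t$ is the depth inside $\PP^1_j$. In $R_j=\{|y|<a,\ 0<t<a\}\subset\PP^2_j$ the function $g=|\nabla u_j|^2$ is subharmonic, and $\int_{R_j}g\le\EE_j+1+o(1)\le3\EE_j$. Fix $\xi\in C_c^\infty(-a,a)$ with $0\le\xi\le1$ and $\xi=1$ on $[-a/2,a/2]$. The function $\phi(t)=\int\xi(y)g(y,t)\,dy$ satisfies
\[\phi''(t)\ge-\int\xi''g\,dy\ge-C\int_{-a}^ag(y,t)\,dy .\]
Hence $\phi$ differs from a convex function by at most $C\EE_j$. Moreover $\phi\le C\EE_j$ at some point of $(a/2,a)$. Therefore $\phi(t')\le\phi(t)+C\EE_j$ whenever $0<t<t'<a/2$. Averaging over $t\in(0,cE_j)$ and using \eqref{meyers}, we obtain
\[\EE_j-o(1)\le\int_0^{2s}\phi\le\frac{3s}{cE_j}\int_0^{cE_j}\phi+Cs\EE_j .\]
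Since $R_j\cap\{t<cE_j\}\subset\PP^2_j\setminus\PP^0_j$, for small $s$ the right hand side of \eqref{bump} is at least $c'E_j\EE_j/s$. Together with \eqref{rest}, this gives
\[|\langle(\Lambda_{\gamma^1_j}-\Lambda_{\gamma^0_j})f_j,f_j\rangle|\ge(c'/s-C)E_j\EE_j,\]
which contradicts \eqref{small} for small $s$.
\end{proof}

\begin{prop}\label{kappa}
We have $\kappa_j=o(E_j)$, and every moving edge is grazing.
\end{prop}

\begin{proof}
Each closed curve of $\der\PP$ contains an edge which is not horizontal. On an outermost curve such an edge is still, by case (a) of Proposition \ref{transv}. Apply Lemma \ref{local} with $\zeta=0$ and with $T$ entering $\PP$ through this edge. Since $\gamma^1_j-\sigma^1_j=(k^1_j-k^0_j)\chi_{\PP^1_j}$ has one sign, \eqref{mono}, \eqref{uv} and \eqref{small} give
\[\tfrac12\lambda^2\kappa_j\le|\langle(\Lambda_{\gamma^1_j}-\Lambda_{\sigma^1_j})f_j,f_j\rangle|\le\delta E_j+o(E_j).\]
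As $\delta$ is arbitrary, $\kappa_j=o(E_j)$. Now use case (b), proceeding from the outer curves to the inner ones. The non-horizontal edges of each curve are still, and a path can cross the curve through them. Thus case (b) applies to every edge.
\end{proof}

\begin{prop}\label{grazing}
There are no grazing moving edges.
\end{prop}

\begin{proof}
Let $F$ be such an edge, and translate the coordinates so that $F\subset\{x_2=0\}$. Take $\zeta=0$ and write $\sigma^i=\sigma^i_j$. The two sides associated with $F$ have slopes $O(E_j)$. Over $F$ they lie in a horizontal strip $S_j$ of width $O(E_j)$, which tends to the axis.

\emph{Step 1: the coefficients of the thin layer.} Fix an interval $I'\Subset F$ and $a>0$ so that $\overline{I'}\times[-a,a]$ meets $\der\PP$ only in $F$. For $x_1\in I'$ set
\[\alpha_j(x_1)=\frac1{E_j}\int_{-a}^a(\sigma^1-\sigma^0)\,dx_2,\qquad\beta_j(x_1)=\frac1{E_j}\int_{-a}^a\Big(\frac1{\sigma^0}-\frac1{\sigma^1}\Big)dx_2 .\]
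These functions are uniformly bounded and uniformly Lipschitz. With $k=k^0_j$, the identity $k^2(1/\gamma-1/k)-(k-\gamma)=(k-\gamma)^2/\gamma$ gives
\[|k^2\beta_j-\alpha_j|\ge\lambda c_0^2\,|\ell^1_j-\ell^0_j|/E_j .\]
So, along a subsequence, there is an interval $I\Subset I'$ on which one of the two sequences, which we call $\omega_j$, has constant sign and satisfies $|\omega_j|\ge c>0$.

Near $\overline{I'}\times\{0\}$ put $p^i=\int_0^{x_2}\sigma^i(x_1,t)\,dt$ and $q^i=\int_0^{x_2}dt/\sigma^i(x_1,t)$. They are Lipschitz, and $|\der_1p^i|+|\der_1q^i|\le CE_j$. Define
\[y^i=x_1,\quad b^i=e_1\quad\text{if }\omega_j=\alpha_j;\qquad\quad y^i=q^i,\quad b^i=e_2/\sigma^i\quad\text{if }\omega_j=\beta_j .\]
Then $\nabla y^i=b^i+O(E_j)$. Moreover $\sigma^i\nabla y^i$ differs by $O(E_j)$ from a divergence free field, namely $(\der_2p^i,-\der_1p^i)$ or $e_2$. In both cases
\begin{equation}\label{omega}
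\int_{-a}^a(\sigma^1-\sigma^0)\,b^0\cdot b^1\,dx_2=E_j\omega_j .
\end{equation}

\emph{Step 2: the test potentials.} Fix an $(n+1)$-dimensional space of functions $G\in C_c^\infty(I)$ with zero mean. By Proposition \ref{kappa}, $Y$ is a finite disjoint union of points and horizontal segments. Let $K$ be its closed $2r$-neighbourhood and $\mathcal N$ its open $3r$-neighbourhood. For small $r$, the set $\om\setminus K$ is connected. From now on the constants do not depend on $r$.

Let $\|G\|_{L^2}=1$. On $R=I\times(-3r,3r)$ set $\bar h=\int_{-\infty}^{x_1}G$ in the first case and $\bar h=Gq^0$ in the second. Extend $\bar h$ and $G$ by zero to the rest of $\mathcal N$. Up to errors which are $O(r)$ and supported in $R$, the gradient $\nabla\bar h$ equals $Gb^0$, and $\sigma^0\nabla\bar h$ equals the divergence free field $(\der_2(Gp^0),-\der_1(Gp^0))$ or $Ge_2$. Therefore the $\sigma^0$-solution $h\in\bar h+H^1_0(\mathcal N)$ satisfies $\|\nabla h-Gb^0\|^2_{L^2(\mathcal N)}\le Cr^3$.

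As in Lemma \ref{local}, we approximate $h$ on $K$ by Lemma \ref{runge}, linearly in $G$. We then choose $G=G_j$ of unit norm so that $u_j$ is quiet. Using \eqref{uv} and $\|G_j(b^1-b^0)\|_{L^2}\to0$, we obtain a tame sequence with
\begin{equation}\label{onK}
\|\nabla u_j-G_jb^0\|^2_{L^2(K)}+\|\nabla v_j-G_jb^1\|^2_{L^2(K)}\le Cr^3 .
\end{equation}

\emph{Step 3: the increment.} Fix $\varphi\in C_c^\infty(I'\times(-a,a))$ equal to $1$ near $\overline I\times\{0\}$. For small $r$, the set $O_r$ associated with $1-\varphi$ lies in $K\setminus R$. By Proposition \ref{above} and \eqref{onK},
\begin{equation}\label{far}
\Big|\int(1-\varphi)(\sigma^1-\sigma^0)\nabla u_j\cdot\nabla v_j\Big|\le Cr^2E_j+o(E_j).
\end{equation}

Cover $S_j\cap\supp\varphi$ by $O(1/r)$ discs $B_r(x)$, $x\in I'\times\{0\}$, whose doubles have bounded overlap. In $B_{2r}(x)\subset K$ consider $z=u_j-G_j(x)y^0$. By Step 1, $z$ is the sum of a $\sigma^0$-solution and a function whose gradient is $O(E_j)$ in $L^2$. Also $\nabla z=\nabla u_j-G_jb^0+O(r)$. Lemma \ref{strip} gives
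\[\|\nabla u_j-G_jb^0\|^2_{L^2(S_j\cap B_r(x))}\le C\frac{E_j}r\Big(\|\nabla u_j-G_jb^0\|^2_{L^2(B_{2r}(x))}+r^4\Big)+o(E_j).\]
Summing over the discs and using \eqref{onK},
\[\|\nabla u_j-G_jb^0\|^2_{L^2(S_j\cap\supp\varphi)}\le Cr^2E_j+o(E_j).\]
The same holds for $\nabla v_j-G_jb^1$. Combining these two estimates with \eqref{mono}, \eqref{omega} and \eqref{far}, we find
\[\frac1{E_j}\langle(\Lambda_{\sigma^1_j}-\Lambda_{\gamma^0_j})f_j,f_j\rangle=\int_I\omega_jG_j^2\,dx_1+O(r)+o(1).\]
The integral has modulus at least $c$. The left hand side tends to zero, by \eqref{small} and because $\kappa_j=o(E_j)$. For small $r$ this is a contradiction.
\end{proof}

\subsection{Lipschitz stability estimates}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{kappa} and \ref{grazing}, all edges are still and $\kappa_j=o(E_j)$. Hence $E_j=o(E_j)$, which is impossible because $E_j>0$.
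\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Let $\varepsilon=\|\Lambda_{\gamma^0}-\Lambda_{\gamma^1}\|_*$. We first recover the background by the usual blow-up at the boundary. Let $t\in(-L,L)$ be a Lebesgue point of both backgrounds, and fix $0\ne f\in C_c^\infty(\mathbb R)$. Let $f_r=f((x_2-t)/r)$ on $\{x_1=-L\}$ and $f_r=0$ on the rest of $\der\om$. Then $\|f_r\|\le C$ for small $r$.

Let $D(f)>0$ be the least Dirichlet integral of an extension of $f$ to a half-plane. After dilation by $1/r$ about $(-L,t)$, the conductivity $\gamma^i$ tends to the constant $\gamma^i_b(t)$ in $L^1_{loc}$. It follows that
\[\langle\Lambda_{\gamma^i}f_r,f_r\rangle\to\gamma^i_b(t)D(f)\qquad\text{as }r\to0 .\]
Indeed, the upper bound comes from the Dirichlet principle with compactly supported Lipschitz extensions of $f$, and the lower bound from weak lower semicontinuity. Hence $\|\gamma^0_b-\gamma^1_b\|_{L^\infty}\le C_1\varepsilon$.

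If $C_1\varepsilon>c_0/2$ the theorem is trivial, since its left hand side is bounded. Otherwise $(\gamma^0_b,k^1)$ is admissible with $c_0/2$ in place of $c_0$. The conductivity $\gamma'=\gamma[\gamma^0_b,k^1,\PP^1]$ satisfies $\|\Lambda_{\gamma'}-\Lambda_{\gamma^1}\|_*\le C\varepsilon$. We conclude by applying Theorem \ref{main} to $\gamma^0$ and $\gamma'$, with a fixed choice of $\Gamma$ and of the spaces $X_M$.
\end{proof}

\section{Dependence on the number of sign changes}

We prove Theorem \ref{example}. Pasechnik and Shapiro \cite{PS} exhibit a six-pointed star and a hexagonal ring with the same exterior logarithmic potential. We construct a nonlinear analogue, using homogenization and the classical invariance of the Dirichlet to Neumann map under changes of variables. For piecewise affine changes of variables in higher dimension see \cite{Ga}.

\begin{proof}[Proof of Theorem \ref{example}]
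Let $L=50$ and
\begin{gather*}
V_0=(40,0),\quad V_1=(10,30),\qquad W_0=(10,15),\quad W_1=(0,25),\\
W_0'=(16,12),\quad W_1'=(0,20).
\end{gather*}
These three pairs of points, with their reflections in the two axes, are the vertices of three closed hexagons $H$, $H_0$ and $H_1$. Let $\PP^0$ be the star, symmetric in both axes, with consecutive vertices $V_0,W_0,V_1,W_1,\dots$, and let $\PP^1=H\setminus\operatorname{int}H_1$. Put $A=\diag(2,1/2)$, and let $A^i=I$ in $\PP^i$ and $A^i=A$ elsewhere.

The hexagon $H$ is the union of $H_0$, the six tips of the star, and the six triangles of $H\setminus\PP^0$. Let $\Phi$ be the identity outside $H$ and affine on each of these pieces, commuting with the reflections and such that $\Phi(V_l)=V_l$ and $\Phi(W_l)=W_l'$. Up to reflection, its differential is as follows.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
\text{piece}&D\Phi&A^0&D\Phi\,A^0D\Phi^T/\det D\Phi\\ \hline
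H_0&\diag(8/5,4/5)&I&A\\
V_0,\ W_0,\ (10,-15)&\frac45I&I&I\\
V_1,\ W_0,\ W_1&\frac15\left(\begin{smallmatrix}6&-2\\2&6\end{smallmatrix}\right)&I&I\\
V_0,\ V_1,\ W_0&\frac15\left(\begin{smallmatrix}3&-2\\1&6\end{smallmatrix}\right)&A&I\\
V_1,\ (-10,30),\ W_1&\diag(1,2)&A&I
\end{array}\]
The map $\Phi$ sends $H_0$ onto $H_1$, and the images of the twelve triangles tile $\PP^1$. So $\Phi$ is a bi-Lipschitz homeomorphism of $\om$ which fixes the boundary and pushes $A^0$ forward to $A^1$. Therefore $\Lambda_{A^0}=\Lambda_{A^1}$.

Let $\gamma_{b,j}$ take the values $2+\sqrt3$ and $2-\sqrt3$ alternately, on layers of thickness $1/j$. Its arithmetic mean is $2$ and its harmonic mean is $1/2$. By the lamination formula and the locality of $H$-convergence \cite{MT}, $\gamma^i_j=\gamma[\gamma_{b,j},1,\PP^i]$ $H$-converges to $A^i$.

Let $f_j\rightharpoonup f$ and $g_j\rightharpoonup g$ in $H^{1/2}(\der\om)$, and let $u_j$ and $v_j$ be the solutions for $\gamma^0_j$ and $\gamma^1_j$ with these traces. If $\xi$ is smooth, equal to $1$ near $\der\om$ and to $0$ on $H$, then
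\[\langle(\Lambda_{\gamma^1_j}-\Lambda_{\gamma^0_j})f_j,g_j\rangle=\int_\om\gamma_{b,j}(u_j\nabla v_j-v_j\nabla u_j)\cdot\nabla\xi .\]
The solutions converge strongly in $L^2$ and their fluxes converge weakly. The right hand side thus tends to the corresponding expression for $\langle(\Lambda_{A^1}-\Lambda_{A^0})f,g\rangle$, which is zero. Since bounded sequences have weakly convergent subsequences, $\|\Lambda_{\gamma^1_j}-\Lambda_{\gamma^0_j}\|_*\to0$.
\end{proof}

\end{document}
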